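\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\gd}{gd}

\begin{document}

\title{Provable Fast Scrambling in an Ising Chain with an $AdS_2$ Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study scrambling in Ising chains whose site-dependent couplings come from an $AdS_2$ metric. Simulations of the Hyperbolic Ising model, which uses global coordinates, have suggested a scrambling time logarithmic in the number of spins $N$. We prove that in this model the time is at least linear in $N$. At infinite temperature this holds for any fixed curvature. For the regularized finite-temperature correlator it holds uniformly in the curvature, and in fact for every static metric. We then show that fast scrambling does occur in black hole coordinates. For any summable longitudinal field, and with an additional three-spin interaction of arbitrary strength on every site, we construct local operators whose size grows as $e^{\lambda t}$, where $\lambda$ is the surface gravity. Their scrambling time is $\lambda^{-1}\log N+O(1)$ in every state. For the strictly nearest-neighbor chain at infinite temperature, the same law holds for single-site $\sigma^z$ operators. All results are analytic.
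\end{abstract}

\section{Introduction}

A fast scrambler spreads a local perturbation over $N$ degrees of freedom in a time of order $\log N$~\cite{SS}. The standard examples are the Sachdev-Ye-Kitaev model~\cite{MS}, Brownian and random circuits~\cite{Lashkari,BF}, and models on highly connected sparse graphs~\cite{BGL}. None of them is local on a line, which makes them costly to simulate.

Toga, Samlodia and Kemper~\cite{TSK}, building on Ref.~\cite{ACMT}, proposed that a curved background could replace this connectivity. Their Hyperbolic Ising model is a nearest-neighbor chain with couplings weighted by the redshift factor $\cosh\rho$ of global $AdS_2$. From out-of-time-ordered correlators (OTOCs) they reported a logarithmic lightcone at $N=37$, and effective Lyapunov exponents near the Maldacena-Shenker-Stanford (MSS) bound~\cite{MSS} at $N=13$. They noted that the exponential regime is short at these sizes and that larger systems are needed.

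Several related results are known. Barb\'on and Mag\'an identified the scrambling time of a black hole with the optical depth of its near-horizon region~\cite{BM}. Free lattice models reproduce curved-space field theories and their geodesics~\cite{Morice,Kinoshita}, and a particle with linearly growing hopping is an exactly solvable example of exponential spreading~\cite{Parker}. OTOCs on black hole lattices have been computed numerically for free~\cite{IO} and interacting~\cite{Daniel} chains. On the rigorous side, linearly growing couplings allow at most an exponential lightcone~\cite{TWW}, and thermal scrambling in random all-to-all models takes at least logarithmic time~\cite{MLD}. These last two results limit the speed of scrambling. To establish fast scrambling one must also show that the operator does spread, and we know of no earlier proof of this for an interacting chain on a curved background.

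In this paper we give such a proof, and we also decide the question for the original model. Our results are as follows.
\begin{enumerate}
\item With the black hole redshift factor $\sinh\rho$, the chain has a scrambling time $\lambda^{-1}\log N+O(1)$, with an exponential regime lasting $\log N-O(1)$ e-foldings (Theorem~\ref{thm:bh} and Corollary~\ref{cor:nn}). No coupling is assumed to be small.
\item At infinite temperature, every mixed-field Ising chain obeys a lightcone set by the transverse fields alone (Theorem~\ref{thm:cone}). For the Hyperbolic Ising model it gives a scrambling time at least linear in $N$.
\item At inverse temperature $\beta$, with all terms of the Hamiltonian weighted by the metric, the regularized OTOC of Ref.~\cite{TSK} reaches only $O(1+t/\beta)$ sites by time $t$, whatever the metric (Theorem~\ref{thm:thermal}).
\end{enumerate}

\section{Ising Chains on $AdS_2$}

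We write $X_k,Y_k,Z_k$ for the Pauli operators on site $k$ and consider the open chain
\begin{equation}\label{eq:H}
H=-\sum_{k=1}^{N-1}J_kZ_kZ_{k+1}+\sum_{k=1}^N\left(h_kX_k+m_kZ_k\right),\qquad h_k>0 .
\end{equation}
A static metric with redshift factor $\eta$ enters through
\begin{equation}\label{eq:metric}
J_k=J\,\frac{\eta_k+\eta_{k+1}}{2},\qquad h_k=h\eta_k .
\end{equation}
The Hyperbolic Ising model~\cite{TSK} has $N$ odd, central site $i_0=(N+1)/2$, and
\begin{equation}\label{eq:global}
\eta_k=\cosh\rho_k,\qquad \rho_k=\frac{2\ell\,(k-i_0)}{N-1},\qquad m_k=m\eta_k .
\end{equation}
Here $\ell$ is the curvature parameter called $\ell_{\max}$ in Ref.~\cite{TSK}.

The exterior of the $AdS_2$ black hole has the same local geometry, with $\cosh\rho$ replaced by $\sinh\rho$. We define the \emph{black hole chain} by Eqs.~\eqref{eq:H} and \eqref{eq:metric} with
\begin{equation}\label{eq:bh}
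J=h,\qquad \eta_k=\frac{\sinh\left(a(k-\tfrac12)\right)}{a},\qquad a=\frac{\ell}{N},\qquad \sum_{k=1}^\infty|m_k|<\infty ,
\end{equation}
where the sequence $(m_k)$ does not depend on $N$. As in Eq.~\eqref{eq:global}, the couplings are of order one where the perturbation will be inserted. At fixed $k$ we have $\eta_k\to k-\frac12$ as $N\to\infty$.

We also allow an interaction that keeps its relative strength along the whole chain. Introduce the Majorana operators
\begin{equation}
\gamma_{2k-1}=\Big(\prod_{l<k}(-X_l)\Big)Z_k,\qquad \gamma_{2k}=\Big(\prod_{l<k}(-X_l)\Big)Y_k ,
\end{equation}
which satisfy $\{\gamma_n,\gamma_{n'}\}=2\delta_{nn'}$, and set
\begin{equation}
\xi_k=\frac{1}{\sqrt6}\sum_{p=1}^6\gamma_{2k-2+p},\qquad
\zeta_k=\frac{1}{\sqrt{70}}\sum_{p=1}^6(2p-7)\gamma_{2k-2+p},\qquad
K_k=\ii X_kX_{k+1}X_{k+2}\,\xi_k\zeta_k .
\end{equation}
The operator $X_kX_{k+1}X_{k+2}$ is proportional to the product of these six Majoranas. Hence $K_k$ is, up to a sign, the product of the four modes orthogonal to $\xi_k$ and $\zeta_k$. It is a Hermitian, purely quartic interaction on three neighboring spins. It squares to one and commutes with $\xi_k$ and $\zeta_k$. The full Hamiltonian is
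\begin{equation}\label{eq:Hbh}
H_{\rm bh}=H+g\sum_{k=1}^{N-2}\eta_{k+1}K_k,\qquad g\in\mathbb R .
\end{equation}
For $g=0$ this is a nearest-neighbor mixed-field Ising chain. For $g\neq0$ it is nearest-neighbor once the spins are grouped in pairs.

For a Hermitian unitary $W$ and a state $\varrho$, we measure scrambling by
\begin{equation}
\cC_j(t)=\tfrac14\Tr\left(\varrho\,\big|[W(t),Z_j]\big|^2\right)
=\tfrac12\Big(1-\operatorname{Re}\Tr\left[\varrho\,W(t)Z_jW(t)Z_j\right]\Big)\in[0,1],
\end{equation}
where $W(t)$ is the Heisenberg evolution of $W$. When $W=Z_i$ we write $\cC_{ij}$. Fix a threshold $\epsilon\in(0,1)$. The scrambling time $t_s$ is the first time at which $\cC_j\geq\epsilon$ on at least $\epsilon N$ sites. Ref.~\cite{TSK} uses instead the first time $t_b$ at which the threshold is reached at an end of the chain. Our bounds on the Hyperbolic Ising model cover both.

Below, $\|\cdot\|$ is the operator norm and $\|A\|_2^2=2^{-N}\Tr A^\dagger A$. The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on the fixed parameters, but never on $N$, the time, the site or the state.

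\section{OTOCs Outside a Horizon}

Define
\begin{equation}
\lambda=2h,\qquad r(x)=\frac2a\tanh\frac{ax}{2}.
\end{equation}
On $[0,N]$ we have $\sech^2(\ell/2)\leq r'\leq1$, so $r(j)$ is comparable to $j$. The curves $r(x)\propto e^{\lambda t}$, with $\rho=ax$, are the outgoing light rays of $ds^2=-\lambda^2\sinh^2\!\rho\,dt^2+d\rho^2$. This metric has surface gravity $\lambda$ and inverse Hawking temperature $\beta_H=2\pi/\lambda$. Our main result is that operators fill the region behind such a ray.

\begin{theorem}\label{thm:bh}
Fix $h,\ell>0$, any real $g$, and any summable $(m_k)$. For the Hamiltonian \eqref{eq:Hbh}, all large $N$ and every state $\varrho$, the following hold.

(a) For each $\delta\in(0,\frac14)$ there are $R_0$ and $k_0$, independent of $N$, and a Hermitian unitary $W$ on the first $k_0$ spins, independent of $\varrho$, such that
\begin{equation}\label{eq:front}
\begin{aligned}
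\cC_j(t)&\geq(1-\delta)^2 &&\text{if}\quad \delta R\leq r(j)\leq(1-\delta)R,\\
\cC_j(t)&\leq\delta^2 &&\text{if}\quad r(j)\geq R,
\end{aligned}
\end{equation}
whenever $t\geq0$ and $R=R_0e^{\lambda t}\leq r(N)$. For any $\epsilon\in(0,1)$ and small enough $\delta$, this operator has
\begin{equation}\label{eq:ts}
t_s=\frac1\lambda\log N+O(1)=\frac{\beta_H}{2\pi}\log N+O(1).
\end{equation}

(b) If $m_k=0$ for all $k$, the single-site operator $W=Z_1$ satisfies
\begin{equation}\label{eq:Z1}
\cC_{1j}(t)\geq c\qquad\text{for}\quad j\leq c\,e^{\lambda t},\quad 0\leq t\leq\lambda^{-1}\log N-C .
\end{equation}
For small enough $\epsilon$, it has $c\log N\leq t_s\leq\lambda^{-1}\log N$.
\end{theorem}

The proof follows an outgoing Majorana wave packet. The packet stretches as it leaves the horizon, and $K_k$ is designed to couple only to its second derivative. Scattering therefore dies out although the couplings grow. The Jordan-Wigner string behind the packet then fails to commute with the $Z_j$, as it does in the flat free chain~\cite{LM}.

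Let $f$ be a smooth real function on $[0,\infty)$ that vanishes on $[1,\infty)$. For $1\leq R\leq r(N)$ define
\begin{equation}\label{eq:packet}
\Gamma_R=\sum_{n=1}^{2N}\varphi_R(n/2)\,\gamma_n,\qquad
\varphi_R(x)=\sqrt{\frac{r'(x)}{R}}\;f\!\left(\frac{r(x)}{R}\right).
\end{equation}
We will often use that $(\sum_nv_n\gamma_n)^2=\sum_nv_n^2$ for real $v_n$. The following estimate is proved in Appendix~\ref{app:packet}.

\begin{lemma}\label{lem:packet}
Let $H^0_{\rm bh}$ be $H_{\rm bh}$ with all $m_k=0$. Uniformly in $1\leq R\leq r(N)$,
\begin{equation}
\|\Gamma_R\|^2=2\int_0^\infty f^2+O(1/R),\qquad
\big\|\lambda R\,\partial_R\Gamma_R-\ii[H^0_{\rm bh},\Gamma_R]\big\|\leq\frac CR .
\end{equation}
\end{lemma}

We combine it with Duhamel's formula. For any differentiable family of operators $O_R$ and $R=R_0e^{\lambda t}$,
\begin{equation}\label{eq:duhamel}
\|O_{R_0}(t)-O_R\|\leq\int_{R_0}^{R}\big\|\lambda u\,\partial_uO_u-\ii[H_{\rm bh},O_u]\big\|\,\frac{du}{\lambda u}.
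\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:bh}(a)]
Take profiles $f_1$ supported in $[\delta/2,\delta]$ and $f_2$ supported in $[1-\delta,1]$, each with $2\int f^2=1$. The two packets share no Majorana, so they anticommute. Thus $B_R=\ii\Gamma^{(1)}_R\Gamma^{(2)}_R$ is Hermitian, and $B_R^2=\nu_R^2$ for a number $\nu_R=1+O(1/R)$.

The operator $Z_j$ anticommutes with $\gamma_n$ if $n\geq2j$ and commutes with it otherwise. Consequently:
\begin{itemize}
\item $Z_j$ anticommutes with $B_R$ if $\delta R\leq r(j)\leq(1-\delta)R$;
\item $Z_j$ commutes with $B_R$ if $r(j)\leq\delta R/2$ or $r(j)\geq R$.
\end{itemize}

Apply Eq.~\eqref{eq:duhamel} to $B_R$. By Lemma~\ref{lem:packet} and the Leibniz rule, everything except the longitudinal field contributes at most $C/R_0$. The term $m_kZ_k$ contributes only for $r(k)<u<2r(k)/\delta$. The integral of $du/u$ over this range is $\log(2/\delta)$, and the range meets $u\geq R_0$ only if $k\geq r(k)>\delta R_0/2$. Setting $W=B_{R_0}/\nu_{R_0}$, we obtain
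\begin{equation}
\|W(t)-B_R/\nu_R\|\leq\frac{C}{R_0}+C\sum_{k>\delta R_0/2}|m_k| .
\end{equation}
Here $C$ does not depend on $R_0$. We fix $R_0\geq10$ so large that the right side is at most $\delta$. Then $W$ is a Hermitian unitary on the first $k_0\leq CR_0$ spins.

The quantity $\sqrt{\cC_j}$ is half the Hilbert-Schmidt norm of $[W(t),Z_j]\varrho^{1/2}$. It therefore changes by at most $\delta$ when $W(t)$ is replaced by $B_R/\nu_R$. For the latter operator it equals $1$ or $0$ in the two cases listed above. This proves Eq.~\eqref{eq:front}.

At $R=r(N)$, the first line of Eq.~\eqref{eq:front} covers all but at most $2\delta N\cosh^2(\ell/2)+2$ sites. Choose $\delta$ so that this is less than $(1-\epsilon)N$ for large $N$, and so that $\delta^2<\epsilon\leq(1-\delta)^2$. Then $t_s\leq\lambda^{-1}\log(r(N)/R_0)$. The second line shows that at most $R\cosh^2(\ell/2)$ sites are at or above the threshold at earlier times. Hence $t_s\geq\lambda^{-1}\log N-C$.
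\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bh}(b)]
The operator $Z_1=\gamma_1$ is not a smooth packet, and for large $g$ we cannot follow its evolution. However, its overlap with a packet of width $R_0$ is of order $R_0^{-1/2}$, while the error in propagating that packet is only of order $R_0^{-1}$.

Take $f=1$ on $[0,\frac12]$. Then $\{\Gamma_{R_0},Z_1\}=2q$ with $q=R_0^{-1/2}\sech(a/4)\geq cR_0^{-1/2}$. Time evolution preserves this relation. By Lemma~\ref{lem:packet} and Eq.~\eqref{eq:duhamel}, we can fix $R_0$ so large that
\begin{equation}
\|\Gamma_{R_0}(t)-\Gamma_R\|\leq C/R_0\leq q/4
\end{equation}
for all $R=R_0e^{\lambda t}\in[R_0,r(N)]$. Let $\Gamma'$ be the part of $\Gamma_R$ with $n\geq2j$. Since $|\varphi_R|\leq CR^{-1/2}$, we have $\|\Gamma_R-\Gamma'\|\leq C\sqrt{j/R}\leq q/4$ when $j\leq ce^{\lambda t}$. For such $j$ we get the operator inequality
\begin{equation}
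\{\Gamma',Z_1(t)\}\geq2q-2\left(\frac q4+\frac q4\right)=q .
\end{equation}
Conjugation by $Z_j$ reverses the sign of $\Gamma'$. Adding the conjugated inequality to the original gives
\begin{equation}
\{\Gamma',D\}\geq2q,\qquad D=Z_1(t)-Z_jZ_1(t)Z_j .
\end{equation}
The operator $D$ is Hermitian and $\Tr\varrho D^2=4\cC_{1j}(t)$. The Cauchy-Schwarz inequality in the state $\varrho$ gives $2q\leq4\|\Gamma'\|\sqrt{\cC_{1j}(t)}$. Since $\|\Gamma'\|\leq\|\Gamma_R\|\leq C$, this proves Eq.~\eqref{eq:Z1}, and with it the upper bound on $t_s$. The lower bound follows from the exponential lightcone of Ref.~\cite{TWW}, which we state and check for our chain in Appendix~\ref{app:cone}.
\end{proof}

Equation~\eqref{eq:ts} is the Sekino-Susskind scrambling time~\cite{SS} at the Hawking temperature of the background. The rate $\lambda$ is geometric and does not depend on the temperature of $\varrho$. This does not conflict with the MSS bound, which concerns a regularized correlator.

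\section{Lightcones at Infinite Temperature}

In this section $\varrho=2^{-N}\mathbf 1$ and the Hamiltonian is Eq.~\eqref{eq:H}. We use the quantum walk approach to operator growth, reviewed in Ref.~\cite{CLY}. For Ising chains it can be carried out with no loss in the velocity.

\begin{theorem}\label{thm:cone}
For arbitrary real $J_k$ and $m_k$, all $i\leq j$ and all $\kappa>0$,
\begin{equation}\label{eq:cone}
\cC_{ij}(t)\leq\exp\Big(2\kappa|t|-2\sum_{k=i}^j\theta_k\Big),\qquad \theta_k=\arsinh\frac{\kappa}{2h_k}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\cB_k$ be the algebra generated by $Z_k$ and all operators on sites to the left of $k$. These algebras increase with $k$. Every term of $H$ other than $h_kX_k$ either lies in $\cB_k$ or commutes with all of $\cB_k$.

The Pauli strings $P$ form an orthonormal basis for $\|\cdot\|_2$, and $L=[H,\cdot\,]$ is self-adjoint. Let $w$ multiply each $P$ by $\exp\sum\theta_k$, where the sum runs over those $k\in[i,j]$ with $P\notin\cB_k$.

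A Pauli term $Q$ of $H$ connects $P$ to $QP$ only if $Q$ and $P$ anticommute. Suppose that they do and that $Q\neq X_k$. If $Q\in\cB_k$, then $P$ and $QP$ are both in $\cB_k$ or both outside it. If $Q$ commutes with $\cB_k$, both are outside it. So the only matrix elements of $L$ that change the weight connect $P'Z_k$ with $P'Y_k$, where $P'$ is supported to the left of $k$. Such an element has modulus $2h_k$, and the two weights differ by a factor $e^{\theta_k}$.

Each string belongs to at most one such pair, which is determined by its last letter. Hence $wLw^{-1}-w^{-1}Lw$ is a direct sum of zeros and of $2\times2$ blocks of norm $4h_k\sinh\theta_k=2\kappa$. It follows that
\begin{equation}
\Big|\frac{d}{dt}\|wZ_i(t)\|_2^2\Big|\leq2\kappa\,\|wZ_i(t)\|_2^2,\qquad \|wZ_i\|_2=1 .
\end{equation}
Finally, $\cC_{ij}(t)$ is the total squared amplitude in $Z_i(t)$ of the strings that anticommute with $Z_j$. These lie outside $\cB_j$, so each has weight $\exp\sum_{k=i}^j\theta_k$.
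\end{proof}

We first apply this to the Hyperbolic Ising model. Let $\gd(\rho)=\int_0^\rho\sech u\,du$.

\begin{corollary}\label{cor:global}
For the model \eqref{eq:global} with $W=Z_{i_0}$, fixed $\ell>0$, and any $J$ and $m$,
\begin{equation}
t_b\geq(1-o(1))\,\frac{\gd(\ell)}{4h\ell}\,N,\qquad
t_s\geq(1-o(1))\,\frac{\gd(\epsilon\ell)}{4h\ell}\,N .
\end{equation}
\end{corollary}

\begin{proof}
By reflection symmetry we may take $j\geq i_0$. Since $\sech$ is decreasing,
\[
\tau_j:=\sum_{k=i_0}^j\frac{1}{2h_k}\geq\frac{(N-1)\gd(\rho_j)}{4h\ell}.
\]
Fix $\delta\in(0,1)$ and take $\kappa=h\sqrt{8\delta}$. From $\arsinh u\geq u-u^3/6$ and $h_k\geq h$ we get $\sum_k\theta_k\geq(1-\delta/3)\kappa\tau_j$. Thus $\cC_{i_0j}(t)\leq\exp(-3h\tau_j\delta^{3/2})$ for $0\leq t\leq(1-\delta)\tau_j$. The end site has $\rho_j=\ell$, and any set of $\epsilon N$ sites contains one with $|\rho_j|\geq\epsilon\ell-o(1)$. Let $N\to\infty$ and then $\delta\to0$.
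\end{proof}

The logarithmic fits of Refs.~\cite{TSK,ACMT} therefore cannot persist at large $N$. The front cannot outrun a light ray of global $AdS_2$, and the travel time of that ray is proportional to $N$.

For the black hole chain, Theorem~\ref{thm:cone} matches Theorem~\ref{thm:bh}. This gives the exact exponent of the usual $\sigma^z$ correlators in a strictly nearest-neighbor chain.

\begin{corollary}\label{cor:nn}
Consider the black hole chain with $g=0$ and any summable $(m_k)$. There is a $k_0$, independent of $N$, such that $S(t)=\sum_{i\leq k_0}\sum_j\cC_{ij}(t)$ obeys
\begin{equation}
c\,e^{\lambda t}\leq\max_{t\leq t'\leq t+1}S(t')\leq C\,e^{\lambda t}\qquad\text{for}\quad 0\leq t\leq\lambda^{-1}\log N-C .
\end{equation}
For small enough $\epsilon$, the shortest of the scrambling times of $Z_1,\dots,Z_{k_0}$ is $\lambda^{-1}\log N+O(1)$.
\end{corollary}

\begin{proof}
Take $\kappa=\lambda$, so that $\theta_k=\arsinh(1/\eta_k)$. Since $1/\sinh\rho\geq1/\rho-1$, we have $1/\eta_k\geq1/k-a$. The function $\arsinh$ is increasing and 1-Lipschitz, so $\theta_k\geq\arsinh(1/k)-a\geq\log(1+1/k)-a$. Equation~\eqref{eq:cone} then gives
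\begin{equation}
\cC_{ij}(t)\leq\left(\frac{i\,e^{\ell+\lambda t}}{j}\right)^2\qquad(j\geq i).
\end{equation}
Together with $\cC_{ij}\leq1$, this proves the upper bound on $S$ and the lower bound on the scrambling times.

For the other direction, take $W$ and $k_0$ from Theorem~\ref{thm:bh}(a) with $\delta=1/5$. At least $R/2$ sites $j$ satisfy the first line of Eq.~\eqref{eq:front}. For such a site define the seminorm $p(O)=\frac12\|[O(t),Z_j]\|_2\leq\|O\|$. It is subadditive on products of unitaries. Now $W$ is a sum of at most $4^{k_0}$ Pauli strings with coefficients of modulus at most one, and each string is a product of $Y_i$'s and $Z_i$'s up to a phase. Therefore
\begin{equation}
\tfrac45\leq p(W)\leq4^{k_0}\sum_{i\leq k_0}\big(p(Y_i)+p(Z_i)\big).
\end{equation}
For $i\leq k_0$, Taylor's theorem gives $\|Z_i(s)-Z_i-2h_isY_i\|\leq Cs^2$. Hence
\[
p(Y_i)\leq\frac{p(Z_i(s))+p(Z_i)}{2h_is}+Cs .
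\]
We fix $s\in(0,1]$ so small that the terms $Cs$ contribute at most $2/5$ in total. Then $\cC_{ij}(t')\geq c$ for some $i\leq k_0$ and some $t'\in\{t,t+s\}$. One of these $2k_0$ pairs $(i,t')$ serves at least $R/(4k_0)$ sites $j$. This proves the lower bound on $S$. Taking $R=r(N)$ proves the upper bound on the scrambling time.
\end{proof}

Large couplings cannot be avoided. Suppose that $\cC_{ij}(t)\geq\epsilon$ and that $n$ of the sites between $i$ and $j$ have $h_k\leq h_*$. Equation~\eqref{eq:cone} with $\kappa=1/t$ gives $n\arsinh(1/(2h_*t))\leq1+\frac12\log(1/\epsilon)$. Any Ising chain in which an operator crosses order $N$ sites in time $O(\log N)$ therefore has order $N$ transverse fields of size at least $cN/\log N$. The fields of the black hole chain are $O(N)$, which is optimal up to the logarithm.

\section{OTOCs at Finite Temperature}

Corollary~\ref{cor:global} leaves open whether a curvature that grows with $N$, or some other metric, could help when the longitudinal field also scales with $\eta_k$. At finite temperature we can exclude this for the correlator used in Ref.~\cite{TSK},
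\begin{equation}
\tilde F_{ij}(t)=\Tr\left[yZ_i(t)\,yZ_j\,yZ_i(t)\,yZ_j\right],\qquad y^4=\frac{e^{-\beta H}}{\Tr e^{-\beta H}} .
\end{equation}
Since $\tilde F_{ij}(0)\neq1$ in general, the signal is the change $\Delta_j(t)=|\tilde F_{ij}(t)-\tilde F_{ij}(0)|$.

\begin{theorem}\label{thm:thermal}
In Eq.~\eqref{eq:H}, let $J_k\geq0$ and $m_k\geq\mu h_k$ for some $\mu\in(0,1]$. The couplings are otherwise arbitrary. Let $0<\beta<\infty$.

(a) At all times, $\Delta_j(t)\leq6/\sqrt{\beta m_j}$.

(b) The number of sites at which $\Delta_j$ has reached $\epsilon$ by time $t$ is at most
\begin{equation}
\frac{2200}{\mu\epsilon^2}\left(\frac t\beta+\log\frac{12}{\epsilon}\right).
\end{equation}

(c) In the Hyperbolic Ising model with $i=i_0$, the signal at the end sites never reaches $\epsilon$ if $\beta m\cosh\ell>36/\epsilon^2$. For every $\ell$, it does not do so before time $\mu\epsilon^2\beta N/2200$, once $N$ exceeds a constant depending only on $\mu$ and $\epsilon$.
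\end{theorem}

The proof is in Appendix~\ref{app:thermal}. Its content is that strong couplings make a site both fast and cold. A site with $\beta m_j\gg1$ is frozen and shows no signal. Any other site has a transverse field of order at most $1/\beta$, and delays the front accordingly.

Earlier work bounded how the butterfly velocity varies with temperature~\cite{HH,SahuSwingle}. Theorem~\ref{thm:thermal} bounds the spreading rate itself by a multiple of the temperature, independently of the size of the couplings. It applies to every metric with $J\geq0$ and $m_k=m\eta_k$, $m>0$. This includes the choice $J=h$, $m=0.05$ of Ref.~\cite{TSK}, so the exponents fitted there cannot indicate a scrambling time of order $\beta\log N$. Our constants are too large to constrain the data at $N=13$. The black hole chain is not covered, because its ratio $m_k/h_k$ tends to zero.

\section{Conclusion}

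We have shown that site-dependent couplings from an $AdS_2$ metric can produce fast scrambling in an interacting short-range chain. In black hole coordinates, operators grow exponentially at the rate given by the surface gravity, and the scrambling time is $(\beta_H/2\pi)\log N+O(1)$. In global coordinates the scrambling time is at least linear in $N$, both at infinite temperature with fixed curvature and, for the regularized OTOC, at finite temperature with any curvature.

These results concern operator growth, and we make no claim about level statistics. Our lower bounds on growth rely on a long-wavelength mode that decouples from the interactions. They do not cover a black hole chain with $m_k=m\eta_k$ at infinite temperature, where Theorem~\ref{thm:cone} shows only that the exponent is at most $\lambda$. Theorem~\ref{thm:thermal} does not address unregularized correlators, or connected correlators divided by their initial values. Both questions remain open.

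\appendix
\numberwithin{equation}{section}

\section{Details on the Wave Packets}\label{app:packet}

Here we prove Lemma~\ref{lem:packet}. Write $\varphi=\varphi_R=R^{-1/2}\sech(ax/2)f(r(x)/R)$. Since $R\leq r(N)\leq N$, we have $a\leq\ell/R$, and $\varphi$ vanishes for $x\geq\min(N,CR)$. Each derivative of $\sech(ax/2)$ or of $r'$ costs a factor of order $a$. Therefore
\begin{equation}\label{eq:derivs}
|\partial_x^p\varphi|\leq CR^{-p-1/2},\qquad p=0,1,2 .
\end{equation}
Comparing the sum with an integral gives $\|\Gamma_R\|^2=\sum_n\varphi(n/2)^2=2\int\varphi^2dx+O(1/R)$. A change of variables gives $\int\varphi^2dx=\int f^2$. This is the first claim.

Let $H_0$ be the Hamiltonian with $g=0$ and $m_k=0$. The Pauli algebra gives
\begin{equation}
\ii[H_0,\gamma_n]=b_n\gamma_{n+1}-b_{n-1}\gamma_{n-1},\qquad b_{2k-1}=2h_k,\quad b_{2k}=2J_k,\quad b_0=b_{2N}=0 .
\end{equation}
Put $b(x)=(\lambda/a)\sinh(ax)$. For $0\leq n<2N$ we have $b_n=b(n/2)$ if $n$ is odd, and $b_n=b(n/2)\cosh(a/2)$ if $n$ is even. The value of $b_{2N}$ is immaterial, because it multiplies $\varphi(N+\frac12)=0$ below. Within distance one of the support of $\varphi$,
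\begin{equation}
|b|\leq CR,\qquad |b'|\leq C,\qquad |b''|\leq C/R .
\end{equation}
Also $\cosh(a/2)=1+O(R^{-2})$. By Taylor's theorem and Eq.~\eqref{eq:derivs}, the coefficient of $\gamma_n$ in $\ii[H_0,\Gamma_R]$ is, at $x=n/2$,
\begin{equation}
b_{n-1}\varphi(x-\tfrac12)-b_n\varphi(x+\tfrac12)=-b\varphi'-\tfrac12b'\varphi+O(R^{-3/2}).
\end{equation}
The identity $br'=\lambda r$ shows that $\sqrt b\,\varphi$ is a function of $r/R$ alone, and hence that
\begin{equation}
\lambda R\,\partial_R\varphi=-\sqrt b\,\partial_x\big(\sqrt b\,\varphi\big)=-b\varphi'-\tfrac12b'\varphi .
\end{equation}
Thus $\lambda R\partial_R\Gamma_R-\ii[H_0,\Gamma_R]$ is a real combination of $O(R)$ Majoranas with coefficients $O(R^{-3/2})$. Its norm is $O(1/R)$.

It remains to bound $\sum_kE_k$, where $E_k=\ii g\eta_{k+1}[K_k,\Gamma_R]$. Call $\gamma_{2k-1},\dots,\gamma_{2k+4}$ the window of $K_k$. Being even, $K_k$ commutes with every Majorana outside its window. It also commutes with $\xi_k$ and $\zeta_k$, and so with any combination inside the window whose coefficients are affine in $n$. Only the second-order Taylor remainder of $\varphi$ contributes. Hence $E_k=0$ for $k>CR$, and otherwise
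\begin{equation}
\|E_k\|\leq CR\cdot R^{-5/2}=CR^{-3/2}.
\end{equation}
Each $E_k$ is Hermitian and odd in the Majoranas of its window. Distinct $k$ in the same residue class modulo 3 have disjoint windows, so the corresponding $E_k$ anticommute. Within one class we therefore have $(\sum E_k)^2=\sum E_k^2$, and
\begin{equation}
\Big\|\sum E_k\Big\|\leq\left(CR\cdot R^{-3}\right)^{1/2}\leq C/R .
\end{equation}
Adding the three classes completes the proof. \qed

\section{Details on the Exponential Lightcone}\label{app:cone}

The lower bound in Theorem~\ref{thm:bh}(b) needs the following special case of Ref.~\cite{TWW}. There is a $\Lambda$ such that, for every $\delta>0$,
\begin{equation}\label{eq:expcone}
\|[Z_1(t),Z_j]\|\leq\delta\qquad\text{for}\quad j\geq C_\delta\,e^{\Lambda t},\quad t\geq0 .
\end{equation}
We repeat the short argument to show that it is uniform in $N$.

We use the Lieb-Robinson bound~\cite{LR,NS} in the following form. Suppose that each term of a chain acts on at most three consecutive sites, and that the terms touching any one site have total norm at most $\mathcal J$. Then operators at distance $d$ obey $\|[O(s),O']\|\leq C\|O\|\|O'\|\,|\mathrm{supp}\,O'|\,e^{C\mathcal J|s|-d}$.

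Let $O$ have norm one and act on the first $M$ sites. Evolve it using only the terms of $H_{\rm bh}$ inside the first $2M$ sites, for which $\mathcal J\leq CM$. By Duhamel's formula, the error is bounded by the time integral of the commutator with the terms that cross the cut. After a time $s$ it is at most $CMs\,e^{CMs-M}$. This is at most $Ce^{-M/4}$ for $s\leq s_0$, where $s_0$ does not depend on $M$.

Now iterate with $M=M_0,2M_0,4M_0,\dots$. We find that $Z_1(t)$ is within $Ce^{-M_0/4}$ of an operator on the first $2^{\lceil t/s_0\rceil}M_0$ sites. Taking $M_0$ large gives Eq.~\eqref{eq:expcone} with $\Lambda=(\log2)/s_0$. Hence $t_s\geq\Lambda^{-1}\log N-C$.

\section{Details on the Regularized OTOC}\label{app:thermal}

Here we prove Theorem~\ref{thm:thermal}. Write $W=Z_i$, $V=Z_j$ and $\tilde F=\tilde F_{ij}$. By reflection we may assume $j\geq i$.

\paragraph{Frozen sites.}
Let $v=\Tr y^4V$, $V'=V-v$ and $G=\Tr[y^2V'y^2V']\in[0,1]$. We have
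\[
\tilde F(t)=\Tr[W(t)AW(t)A],\qquad A=yVy=vy^2+yV'y .
\]
The two parts of $A$ have Hilbert-Schmidt norms $|v|\leq1$ and $\sqrt G$. The term $v^2\Tr[W(t)y^2W(t)y^2]$ does not depend on time, a fact also used in Ref.~\cite{MLD}. By the Cauchy-Schwarz inequality, the other terms total at most $2\sqrt G+G\leq3\sqrt G$ in modulus. Hence $\Delta_j(t)\leq6\sqrt G$.

Regard the magnetization $M=-v$ as a function of $m_j$. Its derivative is
\begin{equation}\label{eq:susc}
\frac{\partial M}{\partial m_j}=\beta\int_0^1\Tr\left[y^{4(1-s)}V'y^{4s}V'\right]ds\geq\beta G .
\end{equation}
The inequality follows in the energy eigenbasis from $p^{1-s}p'^{\,s}+p^sp'^{\,1-s}\geq2\sqrt{pp'}$, applied to pairs of Gibbs weights $p,p'$.

We now use two classical correlation inequalities. In a finite Ising model with ferromagnetic pair couplings and nonnegative fields $B_x$, one has $\langle s_x\rangle\geq0$~\cite{Griffiths}, and $\partial^2\langle s_x\rangle/\partial B_{x'}\partial B_{x''}\leq0$ for all sites $x,x',x''$~\cite{GHS}.

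Conjugation by $\prod_kZ_k$ reverses every $h_k$ and leaves $M$ unchanged. The Trotter formula with $n$ steps then expresses $M$ as the $n\to\infty$ limit of the magnetization of such a classical model. That model has $N\times n$ spins $s=-Z$, with field $\beta m_k/n$ on column $k$. Nonnegativity and concavity survive the limit, so $M$ is nonnegative and concave on $m_j\geq0$. Therefore
\[
m_j\frac{\partial M}{\partial m_j}\leq M(m_j)-M(0)\leq1 .
\]
With Eq.~\eqref{eq:susc} this gives $G\leq1/(\beta m_j)$, which proves (a).

\paragraph{Slow sites.}
Call a site $k$ slow if $h_k\leq h_*=36/(\mu\beta\epsilon^2)$. By (a), every site whose signal ever reaches $\epsilon$ is slow. We bound the propagation using only the slow sites, in the spirit of the weak-link bounds of Ref.~\cite{Baldwin}.

Let $d_k(t)$ be the operator-norm distance from $W(t)$ to the algebra $\cB_k$ in the proof of Theorem~\ref{thm:cone}, with $\cB_0=\mathbb C\mathbf 1$. Then $d_k\leq d_{k-1}\leq1$. For $k\geq i$, evolution under $H-h_kX_k$ keeps $W$ inside $\cB_k$. Moreover, $X_k$ commutes with $\cB_{k-1}$. Duhamel's formula gives, for $t\geq0$,
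\begin{equation}
d_k(t)\leq h_k\int_0^t\|[X_k,W(s)]\|\,ds\leq2h_k\int_0^td_{k-1}(s)\,ds ,
\end{equation}
and likewise for negative times. We use this inequality at slow sites and $d_k\leq d_{k-1}$ elsewhere. If $[i,j]$ contains $n\geq1$ slow sites, then
\begin{equation}\label{eq:slow}
\|[W(t),V]\|\leq2d_j(t)\leq\frac{2(2h_*|t|)^n}{n!}\leq2e^{-n}\qquad\text{for}\quad|t|\leq T:=\frac{n}{2e^2h_*}.
\end{equation}

\paragraph{From the commutator to the regularized OTOC.}
We use a time-domain identity of the same type as the out-of-time-order fluctuation-dissipation theorem~\cite{TSU}. Define
\begin{equation}
\mathcal D(t)=\Tr\left[y^2VW(t)\,y^2VW(t)\right]-\Tr\left[y^2W(t)V\,y^2W(t)V\right].
\end{equation}
Since $|\Tr y^2Oy^2O'|\leq\|O\|\|O'\|$, we have $|\mathcal D(t)|\leq2\|[W(t),V]\|\leq4$.

Expand the traces in four energy eigenstates, and let $\omega=E_1-E_2+E_3-E_4$. If $\tilde F(t)=\sum_\omega c_\omega e^{\ii\omega t}$, the two terms of $\mathcal D$ have coefficients $c_\omega e^{\beta\omega/4}$ and $c_\omega e^{-\beta\omega/4}$. So $\mathcal D(t)=\sum_\omega2\sinh(\beta\omega/4)\,c_\omega e^{\ii\omega t}$. The probability density $\Pi(s)=(\pi/\beta)\sech^2(2\pi s/\beta)$ has Fourier transform $(\beta\omega/4)/\sinh(\beta\omega/4)$. Therefore
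\begin{equation}\label{eq:kernel}
\frac{d\tilde F}{dt}=\frac{2\ii}{\beta}\int_{-\infty}^{\infty}\Pi(s)\,\mathcal D(t+s)\,ds .
\end{equation}

Put $z=T/\beta=n\mu\epsilon^2/(72e^2)$, and note that $n\geq2\pi z$. The weight of $\Pi$ on $|s|>T/2$ is $1-\tanh(\pi z)\leq2e^{-2\pi z}$. For $0\leq t\leq T/2$, Eqs.~\eqref{eq:slow} and \eqref{eq:kernel} give
\begin{equation}
\Delta_j(t)\leq4z\left(e^{-n}+2e^{-2\pi z}\right)\leq12ze^{-2\pi z}\leq12e^{-5z}.
\end{equation}
Thus $\Delta_j(t)\geq\epsilon$ requires either $t>T/2$ or $12e^{-5z}\geq\epsilon$. In both cases
\begin{equation}\label{eq:count}
n\leq\frac{72e^2}{\mu\epsilon^2}\max\left(\frac{2t}{\beta},\ \frac15\log\frac{12}{\epsilon}\right).
\end{equation}

To obtain (b), apply Eq.~\eqref{eq:count} to the farthest site on each side of $i$ whose signal has reached $\epsilon$. All the sites being counted are slow, and $288e^2<2200$.

The first statement of (c) follows from (a). For the second, suppose that the signal at an end site reaches $\epsilon$. That site is then slow. It has the largest $h_k$ in the chain, so every site is slow. Equation~\eqref{eq:count} with $n=(N+1)/2$ gives the claim. \qed

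\end{document}
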